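\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\zd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Sharp energy dissipation intervals of explicit stabilized Runge-Kutta methods for nonlinear gradient flow problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a step $\tau$ an explicit $s$-stage Runge-Kutta method can take while dissipating every convex energy with an $L$-Lipschitz gradient. The main tool is a triangular matrix built from the difference coefficients of the method. For first-order methods, the optimal restriction is exactly $\tau L\le(s-1+\sqrt2)^2$, and a two-term recursion attains it. For second-order methods, the optimal bound is $(\ell_*^{-2}+o(1))s^2$, where $\ell_*$ solves a shortest-curve problem in the plane. In both cases the bound is asymptotically one half of the optimal linear stability interval. Consequently, the usual Chebyshev and Legendre methods can increase a convex energy inside their linear stability intervals. We also construct dissipative methods of every order whose admissible steps grow like $s^2$.
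\end{abstract}

\section{Introduction}

We study the energy dissipation of explicit Runge-Kutta (RK) methods with many stages for the gradient system
\begin{align}\label{flow}
u'(t)=-\nabla E(u(t)),\qquad u(t)\in\R^d.
\end{align}
Here $E$ belongs to the class $\F_L$ of convex functions with an $L$-Lipschitz gradient. Spatial discretizations of nonlinear diffusion equations, such as $u_t=\nabla\cdot(\nabla u/\sqrt{1+|\nabla u|^2})$, have this form, with $L$ proportional to the inverse square of the mesh size. The stiff term itself may be nonlinear. The solutions satisfy $\frac{\zd}{\zd t}E(u)=-\|\nabla E(u)\|^2$, and we ask that the numerical solution obey the \emph{original} energy law
\begin{align}\label{law}
E(u^n)\le E(u^{n-1}).
\end{align}

Explicit stabilized methods are a standard way to integrate such systems without linear solvers. They include the Runge-Kutta-Chebyshev (RKC) methods \cite{HS80}, ROCK2 \cite{AM} and the Runge-Kutta-Legendre (RKL) methods \cite{MBA}. Their design rests on quadratic energies. For these, the best $s$-stage method of order $p$ is stable when $\tau L\le\beta_p(s)$, where $\beta_1(s)=2s^2$ and, numerically, $\beta_2(s)\approx0.82s^2$; see \cite{HW,Riha}.

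Much less is known for non-quadratic energies. Humphries and Stuart \cite{HuSt} proved \eqref{law} for any RK method below a method-dependent step size, and implicit methods were treated in \cite{HL}. The Dahlquist-Jeltsch condition for contractivity allows only $\tau L\le2s$, see Sanz-Serna and Zygalakis \cite{SZ}. Eftekhari et al.\ \cite{EVVZ} proved energy decay of RKC methods for quadratic energies and, in a partitioned form, for small perturbations of them. Their experiments with general strongly convex energies lie outside their theory. Recently, Tan, Aslam and Bertozzi \cite{TAB} proved the decay of a modified energy for the Allen-Cahn equation, with RKL-type methods applied to the linear part of a Strang splitting. In optimization, accelerated gradient methods \cite{Nes,BT,KF} can be read as first-order RK methods satisfying \eqref{law} with $\tau L$ of order $s^2$. To our knowledge, the optimal bound was unknown even at order one, and no methods of order $p\ge2$ were known to satisfy \eqref{law} on $\F_L$ with $\tau L$ of order $s^2$.

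In this article, we answer these questions. Let $z_p(s)$ be the supremum of the bounds on $\tau L$ under which some explicit $s$-stage method of order $p$ satisfies \eqref{law} for all $E\in\F_L$. We prove that
\begin{align*}
z_1(s)=(s-1+\sqrt2)^2,\qquad
\lim_{s\to\infty}\frac{z_2(s)}{s^2}=\frac12\lim_{s\to\infty}\frac{\beta_2(s)}{s^2},\qquad
\liminf_{s\to\infty}\frac{z_p(s)}{s^2}>0\quad\text{for all $p$},
\end{align*}
see Theorems \ref{thm:first}, \ref{thm:second} and \ref{thm:high}. The upper bounds hold for all explicit RK methods, not only for those that pass a particular sufficient test.

Our starting point is the idea of Liao and Wang \cite{LW} for exponential RK methods. They difference the Butcher tableau, reduce the energy law to the positive semi-definiteness of a triangular matrix, and extract information from its diagonal. Fu, Shen and Yang \cite{FSY} found the same sufficient condition independently. Both works treat a linear stiff term exactly, while our methods use only evaluations of $\nabla E$. For the converse statements, we also borrow the interpolation and duality arguments of performance estimation \cite{DT,THG} and the max-type test functions of oracle complexity \cite{Drori}. Optimality results of this kind for other criteria, namely the final function value and gradient norm, are given in \cite{Drori,GJP}.

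Section 2 sets up the framework, settles the first-order case and treats semiconvex energies. Second-order methods are addressed in Section 3 and methods of arbitrary order in Section 4. The last section collects the conclusions, and the appendix proves two results on stability polynomials.

\section{Energy laws of explicit RK methods}

\subsection{General class of methods}

An explicit $s$-stage method for \eqref{flow} reads
\begin{align}\label{RK}
U_0=u^{n-1},\qquad U_k=U_0-\tau\sum_{j=0}^{k-1}a_{kj}g_j\quad\text{for $1\le k\le s$},\qquad u^n=U_s,
\end{align}
where $g_j:=\nabla E(U_j)$ and the $a_{kj}$ are arbitrary real numbers. Set $a_{kj}:=0$ for $j\ge k$ and
\[
b_j:=a_{sj},\qquad c_k:=\sum_ja_{kj},\qquad h:=\sum_jb_j,\qquad q:=\sum_jb_jc_j.
\]
The stability polynomial is $R(\zeta)=1+h\zeta+q\zeta^2+\cdots$. The method has order one if $h=1$, and order two if also $q=\frac12$. Order always means classical order.

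We call the method \emph{$z$-dissipative} if $E(U_s)\le E(U_0)$ for every dimension $d$, every $E\in\F_L$, every $U_0$ and every $0<\tau\le z/L$. Thus $z_p(s)$ is the supremum of such $z$ over $s$-stage methods of order at least $p$. Likewise, $\beta_p(s)$ is the largest $\beta$ for which a real polynomial $R(\zeta)=e^\zeta+O(\zeta^{p+1})$ of degree at most $s$ satisfies $|R|\le1$ on $[-\beta,0]$. Scalar quadratic energies show that a $z$-dissipative method has $|R|\le1$ on $[-z,0]$.

We need the following characterization of $\F_L$, see \cite[Theorem 2.1.5]{Nes} and \cite{THG}.

\begin{lemma}\label{lem:interp}
Let $(U_i,g_i,f_i)\in\R^d\times\R^d\times\R$ be finitely many triples. There is an $E\in\F_L$ with $E(U_i)=f_i$ and $\nabla E(U_i)=g_i$ for all $i$ if and only if
\[
Q_{ij}:=f_i-f_j-\ip{g_j,U_i-U_j}-\frac1{2L}\|g_i-g_j\|^2\ge0\quad\text{for all $i\ne j$}.
\]
\end{lemma}

\subsection{The theoretical framework}

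The framework has three steps.
\begin{description}
\item[(1)] \underline{Difference the tableau}. As in \cite{LW}, put $\underline a_{kj}:=a_{kj}-a_{k-1,j}$. Then
\begin{align}\label{diff}
U_k-U_{k-1}=-\tau\sum_{j<k}\underline a_{kj}g_j\quad\text{for $1\le k\le s$}.
\end{align}
\item[(2)] \underline{Form the energy matrix}. Let $w_0=w_s:=\frac12$ and $w_k:=1$ for $0<k<s$. Define the lower triangular matrix $M(z)=(m_{kj})_{0\le j,k\le s}$ by
\[
m_{kk}:=\frac{w_k}z,\qquad m_{kj}:=\underline a_{kj}-\frac{\delta_{j,k-1}}z\quad\text{for $j<k$}.
\]
It takes the place of the differentiation matrix of \cite{LW}, but acts on the stage gradients instead of the stage increments.
\item[(3)] \underline{Sum the stage inequalities}. This gives the following result.
\end{description}

\begin{theorem}\label{thm:law}
If $E\in\F_L$ and $\tau L\le z$, the method \eqref{RK} satisfies
\begin{align}\label{energy}
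E(U_s)-E(U_0)\le-\tau\sum_{0\le j\le k\le s}m_{kj}\ip{g_k,g_j}.
\end{align}
Hence it is $z$-dissipative if $M(z)+M(z)^T$ is positive semi-definite.
\end{theorem}

\begin{proof}
The inequality $Q_{k-1,k}\ge0$, together with \eqref{diff} and $1/L\ge\tau/z$, gives
\[
E(U_k)-E(U_{k-1})\le-\tau\sum_{j<k}\underline a_{kj}\ip{g_k,g_j}-\frac{\tau}{2z}\|g_k-g_{k-1}\|^2.
\]
Sum over $1\le k\le s$ and expand the squares.
\end{proof}

Methods that pass this test are obtained by prescribing a Gram matrix.

\begin{corollary}\label{cor:gram}
Let $v_0,\dots,v_s\in\R^m$ satisfy $|v_k|^2\le w_k/z$. Then the method with
\begin{align}\label{gram}
\underline a_{kj}:=2v_k\cdot v_j+\frac{\delta_{j,k-1}}z\quad\text{for $j<k$}
\end{align}
is $z$-dissipative.
\end{corollary}

\begin{proof}
The symmetric part of $M(z)$ is the Gram matrix of the $v_k$ plus the nonnegative diagonal matrix with entries $w_k/z-|v_k|^2$.
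\end{proof}

The method \eqref{gram} needs to store only the $m$ components of the running sum $\sum_{j<k}v_j\otimes g_j$.

\subsection{The first-order case}

The diagonal of $M(z)$ does not depend on the method, and the sum of all its entries is $h$. If its symmetric part is positive semi-definite and $h=1$, it follows that
\[
1\le\Big(\sum_{k=0}^s\sqrt{w_k/z}\Big)^2=\frac{\sigma_s^2}z,\qquad\text{where}\quad\sigma_s:=\sum_{k=0}^s\sqrt{w_k}=s-1+\sqrt2.
\]
Equality holds for the scalars $v_k=\sqrt{w_k}/\sigma_s$ in \eqref{gram}. With $P_0:=0$, this choice gives the scheme
\begin{align}\label{opt}
P_k=P_{k-1}+\sqrt{w_{k-1}}\,g_{k-1},\qquad U_k=U_{k-1}-\frac{\tau}{\sigma_s^2}\big(2\sqrt{w_k}\,P_k+g_{k-1}\big),\qquad1\le k\le s.
\end{align}
For $s=1$ it is the forward Euler method. Its interior stages follow the recursion of the optimized gradient method \cite{KF} with both momentum parameters set to one. They can be viewed as a discrete frictionless Hamiltonian motion, cf.\ \cite{WSF}. The next theorem shows that no other method does better, whether or not it passes the matrix test.

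\begin{theorem}\label{thm:first}
For every $s\ge1$, one has $z_1(s)=(s-1+\sqrt2)^2$. More precisely:
\begin{itemize}
\item[(i)] The scheme \eqref{opt} has order one. For $E\in\F_L$ and $\tau L\le\sigma_s^2$, it satisfies
\[
E(u^n)-E(u^{n-1})\le-\tau\Big\|\sum_{k=0}^s\frac{\sqrt{w_k}}{\sigma_s}\nabla E(U_k)\Big\|^2.
\]
\item[(ii)] There is one function $E\in\F_1$ on $\R^{s+1}$ such that every method \eqref{RK} with $h=1$, started at $U_0=0$, satisfies $E(U_s)-E(U_0)\ge\tau-\sigma_s^2$ for all $\tau>0$.
\end{itemize}
\end{theorem}

\begin{proof}
For \eqref{opt}, the symmetric part of $M(\sigma_s^2)$ is $(v_kv_j)$. Hence $h=(\sum_kv_k)^2=1$, and \eqref{energy} gives (i).

For (ii), put $d_j:=\sigma_s/\sqrt{w_j}$, so that $\sum_j1/d_j=1$ and $\sum_jw_jd_j=\sigma_s^2$. By the Cauchy-Schwarz inequality, the matrix $(d_i\delta_{ij}-1)$ is positive semi-definite. Choose $r_0,\dots,r_s\in\R^{s+1}$ with
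\[
\ip{r_i,r_j}=d_i\delta_{ij}-1.
\]
Let $f_j:=-\sum_{i<j}d_i$, and define
\begin{align}\label{hard}
E(x):=\max_{\theta_j\ge0,\ \sum\theta_j=1}\Big\{\sum_{j=0}^s\theta_j\big(\ip{r_j,x}+f_j\big)-\frac12\Big\|\sum_{j=0}^s\theta_jr_j\Big\|^2\Big\}.
\end{align}
This is the conjugate of the closed, $1$-strongly convex function $g\mapsto\frac12\|g\|^2-\max\{\sum\theta_jf_j:\sum\theta_jr_j=g\}$. Thus $E\in\F_1$, and $\nabla E(x)=\sum_j\theta_jr_j$ for the maximizing $\theta$. On the simplex, $\|\sum\theta_jr_j\|^2=\sum d_j\theta_j^2-1$.

Suppose that $x=-\sum_{i<k}\xi_ir_i$. Then $\ip{r_j,x}=\sum_i\xi_i$ for every $j\ge k$. If the maximizer had $\theta_j>0$ for some $j>k$, moving mass from $\theta_j$ to $\theta_k$ would change the objective at the rate
\[
(f_k-d_k\theta_k)-(f_j-d_j\theta_j)\ge d_k(1-\theta_k)+d_j\theta_j>0,
\]
which is impossible. So $\nabla E(x)$ is a convex combination of $r_0,\dots,r_k$. By induction on $k$, the stages have the form $U_k=-\sum_{i<k}\xi_ir_i$ with $\sum_i\xi_i=\tau c_k$. In particular, $\ip{r_s,U_s}=\tau$.

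The case $k=0$ gives $E(0)=-\frac12(d_0-1)$. The choice $\theta_s=1$ in \eqref{hard} gives $E(U_s)\ge\tau+f_s-\frac12(d_s-1)$. Therefore
\[
E(U_s)-E(U_0)\ge\tau-\sum_{j=0}^sw_jd_j=\tau-\sigma_s^2.\qedhere
\]
\end{proof}

The proof of (ii) also applies when the coefficients depend on the computed gradients, as long as $\sum_jb_j=1$.

\subsection{Semiconvex energies}

Phase field energies are not convex, but a stabilization reduces them to the convex case.

\begin{corollary}\label{cor:semi}
Let $\nabla E$ be $L$-Lipschitz, and let $E+\frac\kappa2\|\cdot\|^2$ be convex for some $\kappa\ge0$. Define $u^n$ by one step of length $\tilde\tau:=\tau(1+\kappa\tau/2)$ of a $z$-dissipative method of order $p$, applied to $E(u)+\frac\kappa2\|u-u^{n-1}\|^2$. If $\tilde\tau(L+\kappa)\le z$, then
\[
E(u^n)+\frac\kappa2\|u^n-u^{n-1}\|^2\le E(u^{n-1}).
\]
For smooth $E$, this scheme has order at least $\min\{p,2\}$ for \eqref{flow} with step $\tau$.
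\end{corollary}

\begin{proof}
The stabilized energy lies in $\F_{L+\kappa}$ and equals $E$ at $u^{n-1}$. This gives the inequality. Let $g$ and $H$ be the gradient and Hessian of $E$ at $u^{n-1}$. For $p\ge2$,
\[
u^n-u^{n-1}=-\tilde\tau g+\tfrac12\tilde\tau^2(H+\kappa I)g+O(\tau^3)=-\tau g+\tfrac12\tau^2Hg+O(\tau^3).
\]
The case $p=1$ is immediate.
\end{proof}

For the semilinear problems of \cite{LW}, one can take $\kappa$ to be the Lipschitz constant of the nonlinearity, which is independent of the mesh.

\section{Discrete energy laws of second-order methods}

For a Lipschitz curve $\gamma=(x,y)$ in the plane, running from the origin to a point $e$, define
\begin{align}\label{moments}
h(\gamma):=|e|^2,\qquad q(\gamma):=2e\cdot\int|\gamma|^2\zd\gamma-\frac12|e|^4.
\end{align}
If $e=(1,0)$, then $q(\gamma)=\frac16+2\int y^2\zd x$. We call $\gamma$ \emph{admissible} if $e=(1,0)$ and $\int y^2\zd x=\frac16$. Let $\ell_*$ be the infimum of the lengths of admissible curves.

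\begin{theorem}\label{thm:second}
The following limits exist and satisfy
\[
\lim_{s\to\infty}\frac{z_2(s)}{s^2}=\frac1{\ell_*^2}=\frac12\lim_{s\to\infty}\frac{\beta_2(s)}{s^2}.
\]
Moreover, $4/\pi^2\le\ell_*^{-2}<0.476$.
\end{theorem}

We first construct the methods, and then derive a necessary condition that matches them.

\subsection{Methods generated by plane curves}

\begin{proposition}\label{prop:curve}
It holds that $\liminf_{s\to\infty}z_2(s)/s^2\ge\ell_*^{-2}$.
\end{proposition}

\begin{proof}
Let $\gamma=(x,y)$ be admissible with length $\ell$, parameterized on $[0,1]$ with constant speed. Fix $\eta\in(0,1)$. For $|\rho-1|\le\eta$, put $\gamma_\rho:=(x,\rho y)$ and
\[
z:=\frac{(s-1)^2}{(1+\eta)^2\ell^2},\qquad v_0=v_s:=0,\qquad v_k:=\gamma_\rho\Big(\frac k{s-1}\Big)-\gamma_\rho\Big(\frac{k-1}{s-1}\Big)\quad\text{for $0<k<s$}.
\]
Then $|v_k|^2\le w_k/z$, so the method \eqref{gram} is $z$-dissipative. With $\Gamma_k:=v_0+\dots+v_k$, its coefficients satisfy
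\[
c_k=|\Gamma_k|^2-\sum_{j\le k}|v_j|^2+\frac kz=|\Gamma_k|^2+O(s^{-1}),\qquad b_j=2v_j\cdot(\Gamma_s-\Gamma_j)+\frac1z.
\]
As $s\to\infty$, it follows uniformly in $\rho$ that $h=c_s\to1$ and
\[
q\to2\int|\gamma_\rho|^2\big(\gamma_\rho(1)-\gamma_\rho\big)\cdot\zd\gamma_\rho=q(\gamma_\rho)=\frac16+\frac{\rho^2}3.
\]
For large $s$, the continuous function $\rho\mapsto q-h^2/2$ therefore changes sign on $[1-\eta,1+\eta]$. Choose $\rho$ to be a zero, and divide all coefficients by $h$. The resulting method has order two and is $hz$-dissipative. Finally, let $s\to\infty$, $\eta\to0$ and $\ell\to\ell_*$.
\end{proof}

\subsection{A necessary condition}

We now show that every dissipative method satisfies a weighted version of the matrix condition in Theorem \ref{thm:law}. Let $A:=(a_{kj})_{0\le j,k\le s}$ and $B:=I+zA$, which is unit lower triangular. Write $\one$ for the vector of ones and $e_0,\dots,e_s$ for the standard basis.

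\begin{lemma}\label{lem:dual}
Let the method \eqref{RK} be $z$-dissipative, and let the rows of $A$ be pairwise distinct. Then there is a matrix $K$ with nonpositive off-diagonal entries such that
\[
K\one=e_0,\qquad K^T\one=e_s,\qquad g^TKBg\ge0\quad\text{for all $g\in\R^{s+1}$}.
\]
\end{lemma}

\begin{proof}
Take $L=1$ and $\tau=z$. By \eqref{RK}, each $Q_{ij}$ is a linear function of $f=(f_0,\dots,f_s)$ and the Gram matrix $G$ of $g_0,\dots,g_s$. By Lemma \ref{lem:interp} and dissipativity, $f_0-f_s\ge0$ whenever $G$ is positive semi-definite and all $Q_{ij}\ge0$.

These constraints admit a point with $G$ positive definite. To see this, start from $E(x)=\frac14\|x\|^2+\ip{e_0,x}$ on $\R^{s+1}$ and $U_0=0$. If $g_0,\dots,g_{k-1}$ are linearly independent, then $U_k$ differs from all earlier stages, because the rows of $A$ are distinct. Adding a small smooth bump supported near $U_k$ makes $g_k$ independent of $g_0,\dots,g_{k-1}$. It leaves the earlier data unchanged and, if small enough, keeps the spectrum of the Hessian in $[\frac14,\frac34]$. Repeat this for $k=1,\dots,s$.

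When a polyhedral cone meets the interior of a convex cone, the dual of their intersection is the sum of their duals \cite[Theorem 20.1]{Roc}. So there are $\lambda_{ij}\ge0$ and a positive semi-definite matrix $S$ such that
\begin{align}\label{cert}
f_0-f_s=\sum_{i\ne j}\lambda_{ij}Q_{ij}+\operatorname{tr}(SG)\quad\text{for all $(G,f)$}.
\end{align}
Comparing the coefficients of $f_i$ gives $\sum_j(\lambda_{ij}-\lambda_{ji})=\delta_{i0}-\delta_{is}$. Define $K_{ji}:=-\lambda_{ij}$ for $i\ne j$ and $K_{jj}:=\delta_{j0}+\sum_{i\ne j}\lambda_{ij}$. This matrix has the stated row and column sums.

For scalar gradients $g\in\R^{s+1}$, one has $U_k-g_k=U_0-(Bg)_k$, and hence
\[
Q_{ij}=\big(f_i-\tfrac12g_i^2\big)-\big(f_j-\tfrac12g_j^2\big)-g_j\big[(Bg)_j-(Bg)_i\big].
\]
Inserting this and $G=gg^T$ into \eqref{cert} yields $g^TKBg=g^TSg+\frac12(g_0^2+g_s^2)\ge0$.
\end{proof}

Although $K$ is unknown, the unit diagonal of $B$ is enough to limit the growth of $R$ on the \emph{positive} real axis.

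\begin{proposition}\label{prop:growth}
The stability polynomial of any $z$-dissipative $s$-stage method satisfies
\[
R(\mu z)^2\le2\big(1-\sqrt{8\mu}\big)^{-s}\quad\text{for $0<\mu<\tfrac18$}.
\]
\end{proposition}

\begin{proof}
If two rows of $A$ coincide, the later stage can be removed, or the method truncated, without changing its output. The claimed bound increases with $s$ and is trivial for $R\equiv1$. So we may assume that Lemma \ref{lem:dual} applies.

\emph{Elimination.} We define matrices $K^{(k)}$, indexed by $0,\dots,k$, starting from $K^{(s)}:=K$. Each will have nonpositive off-diagonal entries, row sums $K^{(k)}\one=e_0$ and nonnegative column sums. Each will also satisfy
\[
S_k(g):=g^TK^{(k)}B_kg\ge0\quad\text{for all $g\in\R^{k+1}$},
\]
where $B_k$ is the leading block of $B$. Longer vectors are truncated without change of notation.

For $k\ge1$, let $r$, $c$ and $D$ be the last row, the last column and the last diagonal entry of $K^{(k)}$. Note that $r\cdot\one=0$. If $D=0$, the sign conditions force $r=c=0$, and we let $K^{(k-1)}$ be the leading block. If $D>0$, we take the Schur complement, defined by
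\[
K^{(k)}=\big(K^{(k-1)}\oplus0\big)+\frac{cr^T}D.
\]
The off-diagonal entries do not increase, the row sums are unchanged and the column sums do not decrease. Since $B$ is lower triangular,
\begin{align}\label{Sk}
S_k(g)=S_{k-1}(g)+\frac{(c\cdot g)(r\cdot B_kg)}D.
\end{align}
Choosing $g_k$ so that $c\cdot g=0$ shows that $S_{k-1}\ge0$. Moreover, $B_ke_k=e_k$ gives $S_k(e_k)=D$. The Cauchy-Schwarz inequality for the form $S_k$, applied to $g$ and $e_k$, then reads
\begin{align}\label{CS}
(c\cdot g+r\cdot B_kg)^2\le4D\,S_k(g).
\end{align}

\emph{A linear test problem.} Apply the method to the scalar equation $u'=\mu u$ with $\tau=z$ and $U_0=1$. Then $g_k=-\mu U_k$ and $U_s=R(\mu z)$. Put $Y_k:=(1+\mu)U_k$ and $\nu:=\mu/(1+\mu)$, so that
\[
Y=\one-Bg,\qquad g=-\nu Y.
\]
Let $V_k:=Y^TK^{(k)}Y$. If $\chi_i\ge0$ denote the column sums of $K^{(k)}$, then
\begin{align}\label{Vk}
2V_k=\sum_{i\ne j}\big|K^{(k)}_{ij}\big|(Y_i-Y_j)^2+Y_0^2+\sum_i\chi_iY_i^2.
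\end{align}
If $D=0$, neither $V_k$ nor $S_k(g)$ changes between $k-1$ and $k$. If $D>0$, set $\xi:=r\cdot Y/\sqrt D$ and $\eta:=c\cdot Y/\sqrt D$. Then $V_k-V_{k-1}=\xi\eta$, and \eqref{Sk} gives $S_k(g)-S_{k-1}(g)=\nu\xi\eta$. Since $K^{(0)}=(1)$, we have $V_0=(1+\mu)^2$ and $S_0(g)=\mu^2$. Therefore $S_k(g)=\nu V_k-\mu$ for all $k$, and \eqref{CS} yields
\[
(\xi+\nu\eta)^2\le4\nu V_k.
\]
Next,
\[
c\cdot Y=\sum_{j<k}\big|K^{(k)}_{jk}\big|(Y_k-Y_j)+\chi_kY_k,\qquad D=\sum_{j<k}\big|K^{(k)}_{jk}\big|+\chi_k.
\]
The Cauchy-Schwarz inequality and \eqref{Vk} give $\eta^2\le2V_k$. Consequently,
\[
V_k-V_{k-1}=\xi\eta\le(\xi+\nu\eta)\eta\le\sqrt{8\mu}\,V_k.
\]
It follows that $V_s\le(1+\mu)^2(1-\sqrt{8\mu})^{-s}$. Finally, $K$ has $\chi_s=1$, so \eqref{Vk} gives $(1+\mu)^2R(\mu z)^2=Y_s^2\le2V_s$.
\end{proof}

For small $\mu$, this bound on $|R(\mu z)|$ grows like $\exp(s\sqrt{2\mu})$, whereas linear stability alone permits $\exp(2s\sqrt\mu)$. The ratio $\sqrt2$ between the exponents is the source of the factor one half in Theorem \ref{thm:second}.

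\subsection{The optimal constant}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Proposition \ref{prop:half} in the appendix converts Proposition \ref{prop:growth} into a comparison with $\beta_2$. Proposition \ref{prop:polygon} converts an optimal stability polynomial into an admissible curve. Together with Proposition \ref{prop:curve}, they give
\[
\frac1{\ell_*^2}\le\liminf\frac{z_2(s)}{s^2}\le\limsup\frac{z_2(s)}{s^2}\le\liminf\frac{\beta_2(s)}{2s^2}\le\limsup\frac{\beta_2(s)}{2s^2}\le\frac1{\ell_*^2}.
\]
The semicircle $y^2=x(1-x)$ is admissible, so $\ell_*\le\pi/2$. For an admissible curve parameterized by arc length on $[0,\ell]$, Wirtinger's inequality and $\int x'^2\zd t\ge1/\ell$ give
\[
\frac16\le\int_0^\ell y^2\zd t\le\frac{\ell^2}{\pi^2}\int_0^\ell(1-x'^2)\zd t\le\frac{\ell^3-\ell}{\pi^2}.
\]
Hence $\ell_*>1.45$ and $\ell_*^{-2}<0.476$.
\end{proof}

\begin{remark}
The extremals of the curve problem are Euler elasticae. Numerically, the admissible elastica with a single arch has length about $1.560$. This gives $\ell_*^{-2}\approx0.411$, in agreement with the known value $\beta_2(s)\approx0.82s^2$. These numerical values are not used in any proof.
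\end{remark}

Table \ref{tab} compares the barriers with the linear stability intervals of some popular methods. None of these methods is dissipative on its whole interval. For the first-order methods this holds for every $s\ge2$, since $s^2+s-\sigma_s^2=(3-2\sqrt2)(s-1)$. For the second-order methods it holds for all large $s$.

\begin{table}[htb]
\centering
\caption{Linear stability intervals and nonlinear barriers for $\tau L$.}\label{tab}
\begin{tabular}{lccc}
\toprule
Method & Order & Linear interval & Barrier for any method of this order\\
\midrule
RKC1, undamped \cite{HS80} & 1 & $2s^2$ & $(s-1+\sqrt2)^2$\\
RKL1 \cite{MBA} & 1 & $s^2+s$ & $(s-1+\sqrt2)^2$\\
\midrule
ROCK2 \cite{AM} & 2 & $\approx0.81s^2$ & $(\ell_*^{-2}+o(1))s^2$\\
RKC2 \cite{HS80} & 2 & $\approx0.65s^2$ & $(\ell_*^{-2}+o(1))s^2$\\
RKL2 \cite{MBA} & 2 & $\frac12(s^2+s-2)$ & $(\ell_*^{-2}+o(1))s^2$\\
\bottomrule
\end{tabular}
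\end{table}

\section{Discrete energy laws of high-order methods}

The quadratic growth persists at every order. The methods can even retain any fixed fraction less than one of the exact dissipation. In this section, $u(t)$ is the solution of \eqref{flow} with $u(0)=U_0$, and
\[
\Delta:=E(U_0)-E(u(\tau))\ge0.
\]

\begin{theorem}\label{thm:high}
For every $p\ge1$ and $\eta\in(0,1)$, there is a constant $C(p,\eta)$ with the following property. For each $z\ge1$, some explicit RK method of order $p$ with $s\le C(p,\eta)\sqrt z$ stages satisfies
\[
E(U_s)-E(U_0)\le-(1-\eta)\Delta\quad\text{whenever $E\in\F_L$ and $\tau L\le z$}.
\]
In particular, $z_p(s)$ lies between two positive multiples of $s^2$ for all large $s$.
\end{theorem}

The method extrapolates backward Euler solutions and ends with one short backward Euler step. Every implicit step is replaced by a fixed explicit iteration. Stabilized iterations were also used to implement implicit stages in \cite{AVZ}. Here we need them to preserve both the order conditions and the nonlinear energy law.

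\subsection{Two auxiliary results}

Let $J_t:=(I+t\nabla E)^{-1}$. We use the following standard facts for convex $E$ \cite{Bre}. The maps $J_t$ and $I-J_t$ are nonexpansive, $\|J_tv-v\|\le t\|\nabla E(v)\|$, and $\|\nabla E(u(t))\|$ is nonincreasing.

\begin{lemma}\label{lem:res}
Given $p\ge1$, $\delta\in(0,1)$ and $z\ge1$, there is an explicit RK method $y\mapsto\widetilde J_ty$, with step $t$ and at most $C(p,\delta)\sqrt z$ stages, that has the following properties. For any smooth vector field, it differs from the backward Euler step by $O(t^{p+1})$ as $t\to0$. For $E\in\F_L$, $tL\le z$ and all $y,v$,
\begin{align}
\|\widetilde J_ty-J_ty\|&\le\delta\|J_ty-y\|,\label{res1}\\
E(\widetilde J_ty)&\le E(v)+\frac1{2t}\big(\|v-y\|^2+\|J_ty-y\|^2\big).\label{res2}
\end{align}
\end{lemma}

\begin{proof}
The function $\psi(x):=tE(x)+\frac12\|x-y\|^2$ is $1$-strongly convex, belongs to $\F_{1+z}$ and has the minimizer $x_*=J_ty$. Let $\mathcal N(x)$ be the result of $m:=\lceil10\sqrt{1+z}\rceil$ steps of Nesterov's accelerated method for $\psi$, started at $x$ with step $1/(1+z)$. By \cite[Theorem 4.4]{BT},
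\begin{align}\label{nest}
\frac12\|\mathcal N(x)-x_*\|^2\le\psi(\mathcal N(x))-\psi(x_*)\le\frac{2(1+z)}{(m+1)^2}\|x-x_*\|^2\le\frac1{50}\|x-x_*\|^2.
\end{align}
Each iterate is an affine combination of earlier iterates minus a fixed multiple of a value of $\nabla\psi$. Hence
\[
\mathcal N(x)=y+\rho(x-y)-t\sum_j\hat a_j\nabla E(x_j),
\]
where the points $x_j$ have the same form and all coefficients depend only on $z$. Taking $E=0$ in \eqref{nest} shows that $|\rho|\le\frac15$. Define
\[
\mathcal T(x):=\frac{\mathcal N(x)-\rho x}{1-\rho}=y-\frac t{1-\rho}\sum_j\hat a_j\nabla E(x_j).
\]
Then $\|\mathcal T(x)-x_*\|\le\frac12\|x-x_*\|$. Choose $r\ge p$ with $2^{-r}\le\delta$, and set $\widetilde J_ty:=\mathcal N(\mathcal T^r(y))$. This is an explicit RK method with at most $(r+1)m$ stages, and \eqref{res1} holds. Also, \eqref{nest} gives $\psi(\widetilde J_ty)\le\psi(v)+\frac1{50}\|y-x_*\|^2$, which implies \eqref{res2}.

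For a general smooth vector field, both $\mathcal N$ and $\mathcal T$ fix the backward Euler value $x_*$. As $t\to0$, their Lipschitz constants near $y$ are $O(1)$ and $O(t)$, respectively. Since $y-x_*=O(t)$, we obtain $\widetilde J_ty-x_*=O(t^{r+1})$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $E\in\F_L$, $\tau L\le z$, $\tau/2\le t\le\tau$ and $1\le n\le1/\delta$. Then
\[
\|\nabla E(u(t))\|^2\le\frac{2\Delta}\tau,\qquad\big\|(\widetilde J_{t/n})^nU_0-u(t)\big\|\le\big(n^{-1/2}+3\delta\big)\sqrt{2\tau\Delta}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $t\|\nabla E(u(t))\|^2\le\int_0^t\|\nabla E(u)\|^2\le\Delta$.

Let $y_k:=(J_{t/n})^kU_0$ and $\Delta_n:=E(U_0)-E(y_n)$. Convexity gives $\|y_k-y_{k-1}\|^2\le\frac tn\big(E(y_{k-1})-E(y_k)\big)$. Hence
\begin{align}\label{length}
\Big(\sum_{k=1}^n\|y_k-y_{k-1}\|\Big)^2\le\tau\Delta_n.
\end{align}
For any $v$, one has $\frac12\frac{\zd}{\zd t}\|u-v\|^2\le E(v)-E(u(\tau))$ on $[0,\tau]$. Integrating gives $E(u(\tau))\le E(v)+\|v-U_0\|^2/(2\tau)$. With $v=y_n$ and \eqref{length}, this yields $\Delta_n\le2\Delta$.

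We now use the argument of Nochetto, Savar\'e and Verdi \cite{NSV}. Let $y(\cdot)$ be the piecewise linear interpolant of the $y_k$. On the $k$-th subinterval, $y=\theta y_{k-1}+(1-\theta)y_k$, where $\theta$ decreases linearly from $1$ to $0$. There $y'=-\nabla E(y_k)$ and $\ip{\nabla E(y_k),y_k-y}\le0$. By convexity,
\[
\frac12\frac{\zd}{\zd t}\|y-u\|^2\le\ip{\nabla E(u),y-u}+\ip{\nabla E(y_k),u-y_k}\le E(y)-E(y_k)\le\theta\big(E(y_{k-1})-E(y_k)\big).
\]
Integration gives $\|y_n-u(t)\|^2\le t\Delta_n/n\le2\tau\Delta/n$.

Finally, let $\epsilon_k:=\|(\widetilde J_{t/n})^kU_0-y_k\|$. By \eqref{res1} and nonexpansiveness, $\epsilon_k\le(1+\delta)\epsilon_{k-1}+\delta\|y_k-y_{k-1}\|$. Since $(1+\delta)^n<3$, \eqref{length} gives $\epsilon_n\le3\delta\sqrt{2\tau\Delta}$.
\end{proof}

\subsection{Construction of the methods}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $\alpha_0,\dots,\alpha_p$ and $\bar\alpha_1,\dots,\bar\alpha_p$ be the weights for which
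\[
\sum_{i=0}^p\alpha_i\varphi(-i)=\varphi(0)-\varphi'(0)\quad\text{if $\deg\varphi\le p$},\qquad\sum_{j=1}^p\bar\alpha_j\varphi(1/j)=\varphi(0)\quad\text{if $\deg\varphi<p$}.
\]
Each set of weights sums to one. Put $C_p:=(p+4)\sum_i|\alpha_i|\sum_j|\bar\alpha_j|$. Choose $\varepsilon\le1/(2p)$ such that $N:=\varepsilon^{-2}$ is an integer and $2(C_p+1)^2\varepsilon\le\eta$. With $\delta:=\varepsilon^2/p$ and $t_i:=(1-i\varepsilon)\tau$, define
\begin{align}\label{high}
W:=\sum_{i=0}^p\sum_{j=1}^p\alpha_i\bar\alpha_j\big(\widetilde J_{t_i/(jN)}\big)^{jN}U_0,\qquad U_s:=\widetilde J_{\varepsilon\tau}W.
\end{align}
This is an explicit RK method. The number of calls to $\widetilde J$ depends only on $p$ and $\eta$, so $s\le C(p,\eta)\sqrt z$.

\emph{Order.} For a smooth vector field, replacing every $\widetilde J$ by the backward Euler step changes \eqref{high} by $O(\tau^{p+1})$. The sum over $j$ is then Richardson extrapolation of the backward Euler method, and equals $u(t_i)+O(\tau^{p+1})$ \cite[Section II.9]{HNW}. By the choice of the $\alpha_i$,
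\[
W=u(\tau)-\varepsilon\tau u'(\tau)+O(\tau^{p+1}).
\]
The backward Euler step of length $\varepsilon\tau$ maps $u(\tau)-\varepsilon\tau u'(\tau)$ exactly to $u(\tau)$. So the method has order $p$.

\emph{Energy.} Let $v:=u(\tau)$. The first bound in Lemma \ref{lem:chain} gives $\|u(t_i)-v\|\le p\varepsilon\sqrt{2\tau\Delta}$. By the second bound, each iterate $(\widetilde J_{t_i/(jN)})^{jN}U_0$ lies within $4\varepsilon\sqrt{2\tau\Delta}$ of $u(t_i)$. Therefore
\[
\|W-v\|\le C_p\varepsilon\sqrt{2\tau\Delta},\qquad\|J_{\varepsilon\tau}W-W\|\le\|W-v\|+\varepsilon\tau\|\nabla E(v)\|\le(C_p+1)\varepsilon\sqrt{2\tau\Delta}.
\]
Now \eqref{res2} yields
\[
E(U_s)\le E(v)+2(C_p+1)^2\varepsilon\Delta\le E(U_0)-(1-\eta)\Delta.
\]
Adding idle stages shows that $z_p(s)\ge s^2/C(p,\eta)^2$ for large $s$. The upper bound is $z_p(s)\le z_1(s)$.
\end{proof}

\section{Concluding remarks}

For explicit RK methods applied to smooth convex gradient flows, we have shown the following.
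\begin{itemize}
\item[(i)] At order one, the largest dissipative step is exactly $(s-1+\sqrt2)^2/L$, and the scheme \eqref{opt} attains it.
\item[(ii)] At orders one and two, passing from quadratic to general convex energies asymptotically halves the optimal step. Equivalently, it multiplies the required number of stages by $\sqrt2$.
\item[(iii)] At every order, $O(1+\sqrt{\tau L})$ gradient evaluations per step suffice for the original energy law, and this growth is optimal.
\end{itemize}
The energy law holds at the end of each step and is not claimed for the internal stages. The barriers are worst-case statements over $\F_L$, so a particular problem may allow longer steps. Several questions remain open.
\begin{itemize}
\item[(a)] The constants in Theorem \ref{thm:high} are far too large for computation. What is the sharp constant for $p\ge3$, and is it again one half of the linear one?
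\item[(b)] What is the exact value of $z_2(s)$ for finite $s$?
\item[(c)] We have not proved error estimates that are uniform in $L$. How much of the optimal interval must be given up to obtain them?
\end{itemize}

\appendix
\section{Auxiliary results on stability polynomials}

We use the classical bound $|T(\theta)|\le e^{n|\operatorname{Im}\theta|}$ for a trigonometric polynomial $T$ of degree at most $n$ with $|T|\le1$ on $\R$. For this bound and for the Phragm\'en-Lindel\"of and Paley-Wiener theorems, see \cite{Boas}.

\begin{proposition}\label{prop:half}
It holds that $\limsup_{s\to\infty}z_2(s)/s^2\le\frac12\liminf_{n\to\infty}\beta_2(n)/n^2$.
\end{proposition}

\begin{proof}
Let $c$ be the upper limit. It is positive and finite by Proposition \ref{prop:curve} and Theorem \ref{thm:first}. Along a sequence $s\to\infty$, choose $z_s$-dissipative second-order methods with $z_s/s^2\to c$ and stability polynomials $R_s$. Put $F_s(\omega):=R_s(-\omega^2/2)$.

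The classical bound, applied to $R_s(-z_s\sin^2(\theta/2))$, gives $|F_s(\omega)|\le\exp(\pi s|\omega|/\sqrt{2z_s})$ for complex $|\omega|\le\sqrt{2z_s}$. So a subsequence converges locally uniformly to an even entire function $F$ of exponential type. On $\R$, it is real and bounded by one, and
\[
F(\omega)=1-\tfrac12\omega^2+\tfrac18\omega^4+O(\omega^6).
\]
Proposition \ref{prop:growth} with $\mu=y^2/(2z_s)$ gives $|F(iy)|\le\sqrt2\,e^{|y|/\sqrt c}$ for real $y$. The Phragm\'en-Lindel\"of theorem in each quadrant then yields $|F(\omega)|\le\sqrt2\,e^{|\operatorname{Im}\omega|/\sqrt c}$.

Fix $\delta>0$ and let $F_\delta(\omega):=F(\omega)\cos(\delta\omega)$. This function has type at most $\varrho:=c^{-1/2}+\delta$, and
\[
F_\delta(\omega)=1-\tfrac12h_\delta\omega^2+\tfrac14q_\delta\omega^4+\cdots,\qquad h_\delta=1+\delta^2,\qquad q_\delta=\tfrac12+\delta^2+\tfrac16\delta^4<\tfrac12h_\delta^2.
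\]
We approximate it by Levitan's periodization. Let $\varepsilon:=\varrho/n$ and $\Phi(\theta):=\big(\frac{\sin(\theta/2)}{\theta/2}\big)^2$, for which $\sum_{k\in\mathbb Z}\Phi(\theta+2\pi k)=1$. Set
\[
T_n(\theta):=\sum_{k\in\mathbb Z}\Phi(\theta+2\pi k)\,F_\delta\Big(\frac{\theta+2\pi k}\varepsilon\Big).
\]
The function $\Phi(\theta)F_\delta(\theta/\varepsilon)$ is bounded and integrable on $\R$ and has type at most $n+1$. Its Fourier transform is continuous, so by the Paley-Wiener theorem it vanishes outside $(-n-1,n+1)$. Thus $T_n$ is a real even trigonometric polynomial of degree at most $n$. On $\R$, it satisfies
\[
|T_n(\theta)|\le1,\qquad|T_n(\theta)-F_\delta(\theta/\varepsilon)|\le2(1-\Phi(\theta)).
\]
Since also $|T_n(\varepsilon\omega)|\le e^{\varrho|\operatorname{Im}\omega|}$, Vitali's theorem shows that $T_n(\varepsilon\omega)\to F_\delta(\omega)$ locally uniformly in $\mathbb C$.

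Write $T_n(\theta)=\widehat R_n(-2\varepsilon^{-2}\sin^2(\theta/2))$. The polynomial $\widehat R_n(\zeta)=1+h_n\zeta+q_n\zeta^2+\cdots$ has degree at most $n$ and is bounded by one on $[-2\varepsilon^{-2},0]$, and $(h_n,q_n)\to(h_\delta,q_\delta)$. For large $n$, we have $t_n:=2q_n/h_n^2\in(0,1)$. Then
\[
1-t_n+t_n\widehat R_n\Big(\frac\zeta{t_nh_n}\Big)=1+\zeta+\frac{\zeta^2}2+\cdots
\]
is bounded by one on $[-2t_nh_n\varepsilon^{-2},0]$. Hence $\liminf\beta_2(n)/n^2\ge4q_\delta/(h_\delta\varrho^2)$. The right side tends to $2c$ as $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:polygon}
For every $n\ge3$, it holds that $\beta_2(n)\le2n^2/\ell_*^2$.
\end{proposition}

\begin{proof}
Let $\beta:=\beta_2(n)$. By Riha's theorem \cite{Riha}, an optimal polynomial $R$ exists and takes the values $\pm1$ alternately at $n-1$ points $-\beta=\zeta_0<\zeta_1<\dots<\zeta_{n-2}<0$.

\emph{A sum of squares.} The derivative $R'$ vanishes at $\zeta_1,\dots,\zeta_{n-2}$. Suppose it also had a real zero outside $(-\beta,0)$. Then it would have no further zeros, so $R$ would be strictly monotone on $[\zeta_{n-2},0]$ and $R(\zeta_{n-2})=-1$. Thus $R$ would have $n-1$ zeros in $(-\beta,0)$, and all its zeros would be real. But the sum of their inverse squares is $R'(0)^2-R''(0)=0$, a contradiction.

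Hence $R$ is strictly monotone near and beyond each end of $[-\beta,0]$, and $|R|\ge1$ outside this interval. The polynomial $(1-R^2)/(-\zeta(\zeta+\beta))$ is therefore nonnegative on $\R$. It equals $A_1^2+A_2^2$ for real polynomials $A_1,A_2$ of degree at most $n-1$. With $\zeta=-\beta\sin^2(\theta/2)$, put
\[
T(\theta):=R(\zeta),\qquad P(\theta):=\tfrac12\beta\sin\theta\,\big(A_1(\zeta),A_2(\zeta)\big)\in\R^2.
\]
These are trigonometric polynomials of degree at most $n$. Moreover, $T$ is even, $P$ is odd, $T(0)=1$ and $T^2+|P|^2=1$.

\emph{Factorization into rotations.} We use the degree reduction familiar from quantum signal processing, cf.\ \cite{Haah}. Suppose that a pair $(T,P)$ with these properties has degree $m\ge1$, with leading terms $a\cos m\theta$ and $b\sin m\theta$. The coefficient of $\cos2m\theta$ in $T^2+|P|^2$ shows that $|b|=|a|\ne0$. Let $v:=b/a$, and let $v^\perp$ be a unit vector orthogonal to $v$. Then $v^\perp\cdot P$ has degree at most $m-1$, and
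\[
Z:=T+i\,v\cdot P=\sum_{k=1-m}^mZ_ke^{ik\theta},\qquad Z_k\in\R,\quad Z_m=a.
\]
Since $|Z|^2=1-(v^\perp\cdot P)^2$ has degree at most $2m-2$, we have $Z_mZ_{1-m}=0$, so $Z_{1-m}=0$. Replacing $Z$ by $e^{-i\theta}Z$ and keeping $v^\perp\cdot P$ therefore lowers the degree and preserves all the listed properties. After at most $n$ such steps, we reach the constant pair $(1,0)$.

\emph{The curve.} Let $\varepsilon:=\sqrt{2/\beta}$. Let $\gamma$ be the polygon from the origin whose edges are the vectors $\varepsilon v$ from these steps, taken in reverse order. Parameterize it by arc length; its length is at most $n\varepsilon$. Consider the system
\[
Y'=-\omega\,\gamma'\cdot\Pi,\qquad\Pi'=\omega\,\gamma'\,Y,\qquad Y(0)=1,\quad\Pi(0)=0.
\]
Along the edge $\varepsilon v$, it multiplies $Y+i\,v\cdot\Pi$ by $e^{i\varepsilon\omega}$ and leaves $v^\perp\cdot\Pi$ unchanged. So the final value of $Y$ is $T(\varepsilon\omega)$.

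On the other hand, $\Pi=\omega\gamma-\frac12\omega^3\int|\gamma|^2\zd\gamma+O(\omega^5)$ and $Y^2+|\Pi|^2=1$. In the notation \eqref{moments}, the final value of $Y$ is thus
\[
1-\tfrac12h(\gamma)\omega^2+\tfrac14q(\gamma)\omega^4+O(\omega^6).
\]
Comparison with $T(\varepsilon\omega)=R(-2\varepsilon^{-2}\sin^2(\varepsilon\omega/2))$ gives $h(\gamma)=1$ and $q(\gamma)=\frac12+\frac16\varepsilon^2$. After a rotation, $\gamma=(x,y)$ ends at $(1,0)$ and has $\int y^2\zd x>\frac16$. Multiplying $y$ by a suitable factor in $(0,1)$ makes the curve admissible without increasing its length. Hence $\ell_*\le n\sqrt{2/\beta}$.
\end{proof}

\end{document}
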